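\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hk}[2]{[#1\mid #2]}
\newcommand{\pr}[2]{(#1\mid #2)}
\newcommand{\gp}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\lambda}

\begin{document}

\title[Three-term identities for Schur functions]{A classification of the
three-term identities for Schur functions, including Dodgson's condensation
formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear relations among three products of two Schur
functions, in any number $N$ of variables. They form three families:
Pl\"ucker relations, which include the Schur function form of Dodgson's
formula due to Fulmek and Kleber; instances of the Murnaghan--Nakayama
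rule; and an exceptional family for $N=4$. The proof translates products of
Schur functions to minors of a generic Hankel matrix. As a consequence, in
infinitely many variables Kirillov's identity is the only way to write the
square of a Schur function as a sum of two such products.
\end{abstract}


\maketitle

\section{Introduction}
\label{intro}

Identities for products of two Schur functions are, as a rule, obtained
along the following lines (see, e.g., \cite{Goulden,Kleber,FK,GPS,Fulmek}):
\begin{itemize}
\item The Schur functions are realized as minors of one matrix, or as
 generating functions of paths in one lattice,
\item Rows are exchanged between the minors, or paths are recoloured,
\item The outcome is read again as a sum of products of Schur functions.
\end{itemize}
This produces many identities, but it does not tell us whether there are
others.

We settle this question for identities with three terms, of which Dodgson's
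formula in the form given by Fulmek and Kleber \cite[Theorem~2]{FK} is the
model. We start from an arbitrary linear relation among three products,
assuming nothing about the six partitions or the coefficients, and proceed
as follows:
\begin{itemize}
\item First, we replace each \emph{product} of two Schur functions by a
 \emph{single} minor of a generic Hankel matrix,
\item Second, we differentiate with respect to the corner entries of these
 minors, which brings the relation into a normal form,
\item Third, we shrink the normal form until the possible cases can be
 determined by hand.
\end{itemize}
The result is a complete list, for every number of variables.

Some of these tools have been used before. The first step is Andr\'eief's
formula \cite{Andreief}; for its connection with symmetric functions see
Luque and Thibon \cite{LT}, and see Grussler and Damm \cite{GD} for a recent
use of Schur polynomials in the study of Hankel minors. Differentiating
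with respect to a corner amounts to removing a row from all partitions, as
in the work of Rajan \cite{Rajan} and of Hodges and Yin \cite{HY}. The
antidiagonal monomials of Section~\ref{crossed} correspond to the $0$-cuts
of Purbhoo and van Willigenburg \cite{PvW}.

The plan of the paper is this. Section~\ref{expo} states the results and
compares them with earlier work. Section~\ref{background} introduces the
Hankel minors and verifies the identities in our list. In
Section~\ref{normal} we show that every three-term identity is either
``straight'' or ``crossed''. These two cases are settled in
Sections~\ref{straight} and~\ref{crossed}. In Section~\ref{stable} we pass
to infinitely many variables.

\section{Exposition of the identities}
\label{expo}

Our point of departure is the following theorem.

\begin{thm}[Fulmek and Kleber {\cite[Theorem~2]{FK}}]
\label{thm:FK}
Every partition $(\la_1,\dots,\la_{r+1})$ with $r>0$ satisfies
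\begin{multline*}
s_{(\la_1,\dots,\la_r)}\,s_{(\la_2,\dots,\la_{r+1})}\\
=s_{(\la_2,\dots,\la_r)}\,s_{(\la_1,\dots,\la_{r+1})}
+s_{(\la_2-1,\dots,\la_{r+1}-1)}\,s_{(\la_1+1,\dots,\la_r+1)}.
\end{multline*}
\end{thm}

For rectangular shapes this is Kirillov's identity \cite{Kirillov}
\begin{equation}
\label{eq:kirillov}
s_{(c^r)}^2=s_{(c^{r-1})}\,s_{(c^{r+1})}+s_{((c-1)^r)}\,s_{((c+1)^r)}.
\end{equation}

It is convenient to index Schur functions by the exponents in their
bialternant formula \cite[I.3]{Macdonald}. For an integer tuple
$A=(a_1,\dots,a_N)$ put
\[
s_A=\det\bigl(x_i^{a_j}\bigr)_{i,j=1}^N\Big/\det\bigl(x_i^{j-1}\bigr)_{i,j=1}^N .
\]
We identify a finite set with its increasing arrangement. Thus
$A=\{\la_i+N-i: 1\le i\le N\}$ gives $s_A=s_\la(x_1,\dots,x_N)$, and the
translate $A+j$ gives $(x_1\cdots x_N)^js_A$. As $A$ runs through the sets
of $N$ integers, $s_A$ runs through the irreducible rational characters of
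$GL_N$. We write $A^{z\to z'}$ for the tuple obtained by replacing the
entry $z$ by $z'$, \emph{without reordering}, and we abbreviate
$S\cup\{a,b\}$ to $Sab$.

A \emph{three-term identity} is a nontrivial linear relation, with complex
coefficients, among three distinct products $s_As_B$, where $A$ and $B$ are
sets of $N$ integers. Our main result lists all of them.

\begin{thm}
\label{thm:main}
Let $N\ge2$. Up to multiplication by a nonzero constant and by a power of
$x_1\cdots x_N$, the three-term identities in $N$ variables are precisely
the following.
\begin{enumerate}
\item[(I)] For a set $S$ of $N-2$ integers and integers $a<b<c<d$ outside
$S$:
\[
s_{Sac}\,s_{Sbd}=s_{Sad}\,s_{Sbc}+s_{Sab}\,s_{Scd}.
\]
\item[(II)] For an integer $e\ne0$ and sets $A,B$ of $N$ integers such that
$A\sm(A-e)$ has exactly one element $a$, and $B\sm(B-e)$ has exactly two
elements $b,b'$:
\[
s_{A^{a\to a+e}}\,s_B=s_A\,s_{B^{b\to b+e}}+s_A\,s_{B^{b'\to b'+e}}.
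\]
\item[(III)] For $N=4$ and integers $0<a<b<c<d$, with
$o_{i,j}:=s_{\{0,i,j,i+j\}}$:
\[
o_{a,c}\,o_{b,d}=o_{a,d}\,o_{b,c}+o_{a,b}\,o_{c,d}.
\]
\end{enumerate}
\end{thm}

In (II), $A$ is an arithmetic progression with difference $|e|$, and $B$ is
a union of two such progressions, which may interlace. Examples of (II) and
(III) for $N=4$ are, in the notation of partitions,
\begin{equation}
\label{eq:examples}
\begin{aligned}
s_{(2)}s_{(3,2,1)}&=s_{(1,1)}s_{(3,2,1)}+s_{(5,2,1)},\\
s_{(1,1)}s_{(3,2,1)}&=s_{(2,2)}s_{(2,1,1)}+s_{(4,2,2)}.
\end{aligned}
\end{equation}
Both fail for $N=5$, where $s_{(3,2,1,1,1)}$, respectively
$s_{(2,2,2,1,1)}$, occurs only on the right.

Each of the three families is easy to verify: (I) is a Pl\"ucker relation,
(II) comes from the Murnaghan--Nakayama rule, and (III) is a Pl\"ucker
relation for orthogonal characters, carried over by the isomorphism
$\mathfrak{sl}_4\cong\mathfrak{so}_6$. The content of the theorem is that
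\emph{there is nothing else}. In particular, it determines all
isomorphisms
\[
V_1\otimes V_2\cong(V_3\otimes V_4)\oplus(V_5\otimes V_6)
\]
in which the $V_i$ are irreducible rational representations of $GL_N$.

In infinitely many variables the list is shorter. For a set
$X=\{z_1<\dots<z_n\}$ of nonnegative integers, let
$\la(X)=(z_n-n+1,\dots,z_2-1,z_1)$.

\begin{cor}
\label{cor:stable}
Up to a constant factor, the nontrivial linear relations among three
distinct products $s_\la s_\mu$ in the ring of symmetric functions are
precisely
\begin{align}
s_{\la(Sac)}\,s_{\la(Sbd)}&=s_{\la(Sad)}\,s_{\la(Sbc)}+s_{\la(Sab)}\,s_{\la(Scd)},
\label{eq:four}\\
s_{\la(Sc)}\,s_{\la(Sbd)}&=s_{\la(Sd)}\,s_{\la(Sbc)}+s_{\la(Sb)}\,s_{\la(Scd)},
\label{eq:three}\\
s_{(1)}\,s_{(c^r)}&=s_{(c+1,c^{r-1})}+s_{(c^r,1)}.
\label{eq:pieri}
\end{align}
In \eqref{eq:four} and \eqref{eq:three}, $S$ is a finite set of nonnegative
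integers, and $a<b<c<d$, respectively $b<c<d$, are nonnegative integers
outside $S$. In \eqref{eq:pieri}, $c,r\ge1$.
\end{cor}

Theorem~\ref{thm:FK}, which is trivial for $\la_{r+1}=0$, is the case of
\eqref{eq:three} in which $S$ lies between $c$ and $d$ and $b=0$: take
$c=\la_{r+1}$, $d=\la_1+r$ and $S=\{\la_i+r+1-i:2\le i\le r\}$.

Kleber \cite{Kleber} extended \eqref{eq:kirillov} to $s_\la^2$ for
arbitrary $\la$, at the cost of additional terms. It turns out that
additional terms cannot be avoided.

\begin{cor}
\label{cor:square}
If $s_\la^2=s_\alpha s_\beta+s_\gamma s_\delta$ in the ring of symmetric
functions, then $\la$ is a rectangle and the identity is
\eqref{eq:kirillov}.
\end{cor}

\begin{rem}
Theorem~\ref{thm:FK} has been generalized by Fulmek and Kleber themselves
\cite[Section~5]{FK}, by Gurevich, Pyatov and Saponov \cite{GPS} and by
Fulmek \cite{Fulmek}; see Takeda and Yamasaki \cite{TY} for related
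identities for ninth variations of Schur functions. These papers give
sufficient conditions for an identity to hold. Danilov, Karzanov and
Koshevoy \cite{DKK} give a necessary and sufficient condition for a
quadratic relation with a fixed set of terminals to hold in \emph{every}
planar network. That does not determine the identities for Schur functions,
which come from one special network and may depend on $N$, as
\eqref{eq:examples} shows.

For Schur functions themselves, the identities with \emph{two} terms were
determined by Rajan \cite{Rajan} and by Purbhoo and van Willigenburg
\cite{PvW}; see Lemma~\ref{lem:two} below. Hodges and Yin \cite{HY} recently
proved that the distinct products $s_\la s_\mu$ with a given sum $\la+\mu$
are linearly independent in the ring of symmetric functions. We know of no
earlier classification of the identities with three terms.
\end{rem}

\begin{rem}
Identities \eqref{eq:four} and \eqref{eq:three} follow by recolouring one
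changing trail as in \cite[Section~5]{FK}, and \eqref{eq:pieri} follows by
one Schensted insertion. So these two bijections account for all three-term
identities in infinitely many variables. We make no claim about skew shapes
or about identities with four or more terms.
\end{rem}

\section{Background and definitions}
\label{background}

Let $y_k$, $k\in\mathbb Z$, be independent variables. For integer tuples
$A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ consider the Hankel minor
\[
\hk AB=\det\bigl(y_{a_i+b_j}\bigr)_{i,j=1}^n .
\]
Commas will denote concatenation of tuples, and $A\sm z$ is $A$ with the
entry $z$ deleted.

The linear map $x_1^{k_1}\cdots x_n^{k_n}\mapsto y_{k_1}\cdots y_{k_n}$ is
injective on symmetric Laurent polynomials. Expanding both determinants, we
see that it sends $\det(x_i^{a_j})\det(x_i^{b_j})$ to $n!\,\hk AB$. This
gives the first step of our method:

\begin{obs}
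\label{obs:hankel}
The products $s_As_B$ in $n$ variables satisfy exactly the same linear
relations as the minors $\hk AB$ of size $n$.
\end{obs}

We use two classical relations. The Pl\"ucker relation for the matrix
$(x_i^k)$ says that for $Z=(z_0,\dots,z_n)$ and a tuple $C$ of length $n-1$,
\begin{equation}
\label{eq:pluecker}
\sum_{i=0}^n(-1)^i\hk{Z\sm z_i}{z_i,C}=0 .
\end{equation}
Its special case $Z=(a,b,S,c)$, $C=(S,d)$ is
\begin{equation}
\label{eq:basic}
\hk{a,S,c}{b,S,d}-\hk{b,S,c}{a,S,d}=\hk{a,b,S}{S,c,d},
\end{equation}
which becomes (I) when the tuples are sorted. Next, multiplying either
factor of $s_As_B$ by $x_1^e+\dots+x_n^e$ gives
\begin{equation}
\label{eq:MN}
\sum_{z\in A}\hk{A^{z\to z+e}}{B}=\sum_{z\in B}\hk{A}{B^{z\to z+e}} .
\end{equation}
We call $e\neq0$ the \emph{step} of \eqref{eq:MN}. A term vanishes if and
only if $z+e$ already belongs to the tuple concerned, so each side has at
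least one nonzero term. Hence (II) consists of the instances of
\eqref{eq:MN} with exactly three nonzero terms.

To verify (III), put $\varphi_r(i)=(x_rx_4)^i+(x_1x_2x_3/x_r)^i$ for
$r=1,2,3$. Then
\[
\det\bigl(1,\;x_k^i,\;x_k^j,\;x_k^{i+j}\bigr)_{k=1}^4
=\pm\det\bigl(1,\;\varphi_r(i),\;\varphi_r(j)\bigr)_{r=1}^3,
\]
with a sign independent of $i$ and $j$. Indeed, regard $X_k=x_k^i$ and
$Y_k=x_k^j$ as independent variables. Both sides are signed sums of the
$24$ monomials $X_kX_mY_lY_m$ with $k,l,m$ distinct, and both change sign
under each transposition of the indices. So (III) is the three-term
Pl\"ucker relation for $3\times3$ minors with a common column.

In (I)--(III) three nonzero products occur with coefficients $\pm1$. They
are distinct, since every product has leading coefficient $1$ and so none
is twice another. It remains to prove that the list is complete.

\begin{dfn}
A \emph{pair} of size $n$ is $P=\pr AB$ with strictly increasing
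$n$-tuples $A,B$; we put $[P]=\hk AB$. Its \emph{diagonal} is
$(k_1,\dots,k_n)$ with $k_i=a_i+b_i$, and its \emph{total} is $\sum k_i$.
The \emph{section} $P_{i..j}$ keeps the entries in positions $i,\dots,j$ of
both tuples. The \emph{gap vector} of $A$ is
$(a_2-a_1,\dots,a_n-a_{n-1})$.

The pairs $\pr{A+j}{B-j}$ and $\pr{B+j}{A-j}$, $j\in\mathbb Z$, are called
\emph{equivalent} to $\pr AB$; we write $\sim$ for equivalence.
\end{dfn}

Equivalent pairs have the same minor, the same diagonal and equivalent
sections. A pair is determined up to equivalence by its total and its two
gap vectors $\alpha,\beta$, taken in either order. We denote it by
$\gp\alpha\beta$; the total is understood to be the same for all pairs in
one identity.

Two symmetries preserve linear relations and also each of the families
(I)--(III), taken up to powers of $x_1\cdots x_N$. The \emph{shift}
$y_k\mapsto y_{k+j}$ replaces each $\pr AB$ by $\pr{A}{B+j}$. The
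\emph{reflection} $y_k\mapsto y_{-k}$ reverses all gap vectors.

Define the \emph{weight} of a monomial $y_{j_1}\cdots y_{j_n}$ to be
$\sum j_i^2$. In the following observation, (a) is the rearrangement
inequality. Parts (b) and (c) hold because the derivative of $[P]$ with
respect to $y_k$ is the sum of the cofactors at the occurrences of $y_k$.

\begin{obs}
\label{obs:basic}
Let $P=\pr AB$ be a pair with diagonal $(k_1,\dots,k_n)$.
\begin{enumerate}
\item[(a)] The unique monomial of largest weight in $[P]$ is
 $\prod y_{k_i}$, with coefficient $1$. The unique monomial of smallest
 weight is the antidiagonal monomial $\prod y_{a_i+b_{n+1-i}}$, with
 coefficient $(-1)^{n(n-1)/2}$.
\item[(b)] The lowest and the highest variable in $[P]$ are $y_{k_1}$ and
 $y_{k_n}$. The derivatives with respect to them are $[P_{2..n}]$ and
 $[P_{1..n-1}]$.
\item[(c)] Suppose that the last gaps of $A$ and $B$ are both at least
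 $w>0$. Then $-\partial[P]/\partial y_{k_n-w}$ has one summand for each of
 the tuples $A,B$ whose last gap equals $w$. It is the minor obtained by
 deleting the next-to-last entry of that tuple and the last entry of the
 other one.
\end{enumerate}
\end{obs}

\section{A normal form for three-term identities}
\label{normal}

We begin with pairs which differ only in their first entries.

\begin{lem}
\label{lem:first}
Let $P\not\sim Q$ be pairs of size $n$ with the same diagonal and with
$P_{2..n}\sim Q_{2..n}$. Let $q$ be minimal such that
$P_{1..q}\not\sim Q_{1..q}$. After a shift, and after interchanging $P$ and
$Q$ if necessary,
\[
P\sim\pr{a,S,U}{b,S,U'},\qquad Q\sim\pr{b,S,U}{a,S,U'},
\]
where $S$ has length $q-2$, $a<b$, and the first entries $c$ of $U$ and $d$
of $U'$ satisfy $c<d$.
\end{lem}

\begin{proof}
Choose representatives $P=\pr{a,X}{b',X'}$ and $Q=\pr{b,X}{a',X'}$. Since
$a+b'=b+a'$, a shift achieves $b'=b$ and $a'=a$. As $P\not\sim Q$, we have
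$a\ne b$. So the tuples $(a,X)$ and $(b,X)$ have different first gaps.
Therefore $P_{1..j}\sim Q_{1..j}$ holds for $j\geq2$ if and only if $X$ and
$X'$ have the same first $j-1$ entries. Finally, interchanging $a$ with
$b$, or $X$ with $X'$, interchanges $P$ with $Q$.
\end{proof}

This gives a short proof of the known result on identities with two terms.

\begin{lem}[\cite{Rajan,PvW}]
\label{lem:two}
If $[P]=\gamma[Q]$ for a constant $\gamma$, then $\gamma=1$ and $P\sim Q$.
\end{lem}

\begin{proof}
By Observation~\ref{obs:basic}(a), $\gamma=1$ and the diagonals agree. By
Observation~\ref{obs:basic}(b), $[P_{i..j}]=[Q_{i..j}]$ for all $i\le j$.
If $P\not\sim Q$, take a minimal interval with $P_{i..j}\not\sim Q_{i..j}$.
By Lemma~\ref{lem:first} and \eqref{eq:basic}, the difference of these two
minors is not zero, a contradiction.
\end{proof}

\begin{dfn}
\label{dfn:normal}
Let $a<b<c<d$ be integers, and let $S$ be an increasing, possibly empty,
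tuple of integers strictly between $b$ and $c$. Let
\begin{itemize}
\item $V,V'$ be increasing tuples of length $p\ge1$ which end with $b$ and
 $a$, respectively, and have gap vectors $v,v'$,
\item $U=(c_1,\dots,c_m)$, $U'=(d_1,\dots,d_m)$ be increasing tuples with
 $c_1=c$, $d_1=d$ and gap vectors $u,u'$.
\end{itemize}
Put $T=(a,b,S)$. Let $t$ be the last entry and $e$ the last gap of $T$, and
put
\[
g=c-t,\qquad f=d-c,\qquad q=p+|S|+1,\qquad n=q+m-1 .
\]
An identity $[P]-[Q]=[R]$ between pairs is \emph{straight} if, up to a
shift,
\[
P\sim\pr{V',S,U}{V,S,U'},\qquad Q\sim\pr{V,S,U}{V',S,U'} .
\]
For empty $S$, this means
\begin{equation}
\label{eq:straight}
P\sim\gp{v',e+g,u}{v,f+g,u'},\quad Q\sim\gp{v,g,u}{v',e+f+g,u'} .
\end{equation}
The identity is \emph{crossed} if $S$ is empty, $u\ne u'$, $v\ne v'$, and
\begin{equation}
\label{eq:crossed}
P\sim\gp{v,e+g,u}{v',f+g,u'},\quad Q\sim\gp{v,g,u}{v',e+f+g,u'} .
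\end{equation}
\end{dfn}

If $v=v'$, then \eqref{eq:crossed} is \eqref{eq:straight}. If $u=u'$, it is
\eqref{eq:straight} with $e$ and $f$ interchanged. The reflection preserves
both kinds of identities, and interchanges $(u,u')$ with the reversals of
$(v,v')$. In the crossed case it leaves $e,f,g$ unchanged.

\begin{lem}
\label{lem:normal}
Every three-term identity is a multiple of a straight or a crossed one.
\end{lem}

\begin{proof}
The three pairs are pairwise inequivalent. By Lemma~\ref{lem:two} all three
coefficients are nonzero, and so the pairs have the same total.

Suppose first that they all have the same diagonal. Then all their sections
satisfy the same relation. Take a minimal interval on which the three
sections are not all equivalent. By Lemma~\ref{lem:two}, these sections are
pairwise inequivalent. If their size is at least $3$, then by
Lemma~\ref{lem:first} the second and the third both arise from the first by
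interchanging the first entries of its two gap vectors, so they are
equivalent. If the size is $2$, the minors are $M-M_1$, $M-M_2$, $M-M_3$
with four distinct monomials, so they are linearly independent. Both cases
are absurd.

Among the three diagonal monomials, choose one of largest weight. It must
cancel, so by Observation~\ref{obs:basic}(a) it is the diagonal monomial of
exactly two pairs $P,Q$, and it does not occur in the minor of the third
pair $R$. Hence the relation is $[P]-[Q]=\gamma[R]$. Let $p$ be the first
and $q$ the last position where the diagonal of $R$ differs from the
diagonal $(k_i)$ of $P$ and $Q$. The totals agree, so $p<q$. By
Observation~\ref{obs:basic}(b),
\begin{equation}
\label{eq:sections}
[P_{i..j}]-[Q_{i..j}]=\gamma[R_{i..j}]\qquad\text{for } i\le p,\ j\ge q .
\end{equation}
For $(i,j)=(p,n)$, the lowest variable on the right is not $y_{k_p}$, and
it occurs on the left, so it is higher than $y_{k_p}$. Differentiating with
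respect to $y_{k_p}$ and using Lemma~\ref{lem:two}, we get
$P_{p+1..n}\sim Q_{p+1..n}$. In the same way,
$P_{1..q-1}\sim Q_{1..q-1}$.

By \eqref{eq:sections}, $P_{p..q}\not\sim Q_{p..q}$. Applying
Lemma~\ref{lem:first} to $P_{p..n}$ and $Q_{p..n}$, we may therefore assume
\[
P=\pr{W',S,U}{W,S,U'},\qquad Q=\pr{V,S,U}{V',S,U'},
\]
where $|S|=q-p-1$, the tuples $V,W$ end with $b$, and $V',W'$ end with $a$.
Comparing \eqref{eq:sections} for $(i,j)=(p,q)$ with \eqref{eq:basic} gives
$\gamma=1$. Now use $P_{1..q-1}\sim Q_{1..q-1}$. If $S$ is not empty, the
gap preceding $S$ distinguishes the two tuples, so $W=V$ and $W'=V'$. If $S$
is empty, there is one more possibility, namely that $W'$ and $W$ have the
gap vectors $v$ and $v'$. This is \eqref{eq:crossed}.
\end{proof}

Now consider any straight or crossed identity. The pairs $P$ and $Q$ have
the same diagonal $(k_i)$, and $P_{p..q}\not\sim Q_{p..q}$ by
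\eqref{eq:basic}. If $m\ge2$, it follows that the derivative of $[P]-[Q]$
with respect to $y_{k_n}$ is not zero. So $y_{k_n}$ is the highest variable
in $[R]$, and
\[
[P_{1..n-1}]-[Q_{1..n-1}]=[R_{1..n-1}] .
\]
We call this operation \emph{cutting}. If $p\ge2$, we can likewise cut at
the lower end. Cutting repeatedly, we obtain the \emph{upper half} of the
identity (the sections $p..n$) and its \emph{lower half} (the sections
$1..q$). The upper half and the reflected lower half are straight
identities with $p=1$.

Call a straight identity with $p=1$ \emph{regular} if
$U\sm c\subseteq U'$, and \emph{irregular} otherwise. We apply these words
to a lower half by reflecting it. Thus the lower half of a straight
identity is regular if $V\sm b\subseteq V'$.

Let $\tau$ and $\sigma$ be the gap vectors of $T$ and $(S,c,d)$; they end
with $e$ and $f$, respectively. Let $u^+$ be $u$ with $g$ added to its
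first entry (if there is one), and put
\[
R^0=\pr{T,U\sm c}{S,c,U'}\sim\gp{\tau,u^+}{\sigma,u'},\qquad
R^1=\gp{\tau,u'}{\sigma,u^+} .
\]
Note that $R^0\not\sim R^1$ if $e\ne f$ and $u^+\ne u'$.

\begin{lem}
\label{lem:third}
Consider a straight identity with $p=1$. It is regular if and only if
$R\sim R^0$. If it is irregular, then $R\sim R^1$, $e\ne f$ and
$u^+\ne u'$. In either case,
\begin{equation}
\label{eq:short}
\hk{t-e,U}{t,U'}-\hk{t,U}{t-e,U'}=[R_{q-1..n}] .
\end{equation}
\end{lem}

\begin{proof}
By cutting and \eqref{eq:basic}, $R_{1..q}\sim\pr{T}{S,c,d}$. Relation
\eqref{eq:pluecker} with $Z=(T,U)$ and $C=(S,U')$ gives
\begin{equation}
\label{eq:expand}
[R]=[P]-[Q]=\sum_{j=1}^m(-1)^{j-1}\hk{T,U\sm c_j}{S,c_j,U'} .
\end{equation}
So $R\sim R^0$ in the regular case. In general, differentiate $q-2$ times,
each time with respect to the lowest variable. We obtain
\begin{equation}
\label{eq:expand2}
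[R_{q-1..n}]=\sum_{j=1}^m(-1)^{j-1}\hk{t-e,t,U\sm c_j}{c_j,U'},
\end{equation}
which is \eqref{eq:short}, again by \eqref{eq:pluecker}. The lowest
variable in \eqref{eq:expand2} is $y_{t-e+c}$, and on the right it occurs
only for $j=1$. One more differentiation gives
$R_{q..n}\sim\gp{u^+}{u'}$. Together with $R_{1..q}\sim\gp\tau\sigma$, this
shows that $R\sim R^0$ or $R\sim R^1$.

Suppose that $R\sim R^0$ or $e=f$. Then the left side of
\eqref{eq:expand2} equals the term $j=1$, so the terms with $j\ge2$ add up
to zero. Our assumption is inherited under cutting. By induction on $m$, we
thus have $c_j\in U'$ for $2\le j<m$, and these terms vanish. If $m\geq 2$,
the term $j=m$ must vanish too, which means $c_m\in U'$. So the identity is
regular. This proves all assertions, since $u^+=u'$ implies $R^0\sim R^1$.
\end{proof}

In particular, cutting preserves regularity. Moreover, in every straight or
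crossed identity we have
\begin{equation}
\label{eq:rho}
R\sim\gp{\rho,u^+}{\rho',u'}
\end{equation}
for some vectors $\rho,\rho'$. So if $m\ge3$, each of $P,Q,R$ has the last
gaps $u_{m-1}$ and $u'_{m-1}$. If these are different and $w$ is the
smaller one, we may differentiate with respect to $y_{k_n-w}$. By
Observation~\ref{obs:basic}(c), this gives an identity of size $n-1$: in
each pair, the last gap $w$ is added to the gap preceding it, and then both
last gaps are deleted. We call this operation \emph{merging}.

Cutting and merging change only $u$ and $u'$. They keep the shape of the
formulas for $P$ and $Q$, and they keep $\rho,\rho'$ in \eqref{eq:rho}. If
two vectors of length at least $2$ differ only in their last entries, they
remain different after merging. If they differ elsewhere, they remain
different after cutting. Hence:

\begin{obs}
\label{obs:reduce}
Let $(\alpha,\beta)$ stand either for $(u,u')$ or for $(u^+,u')$, and assume
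$\alpha\ne\beta$. By cutting and merging we can lower $m$ step by step to
$2$, keeping $\alpha\ne\beta$. If $\alpha$ and $\beta$ had the same first
entry at the start, then this entry is the smaller of the two numbers
$\alpha,\beta$ at the end.
\end{obs}

Indeed, in the latter situation the first entries change only in the last
step, which is a merging.

\section{Proof of Theorem~\ref{thm:main}: straight identities}
\label{straight}

We need two lemmas on cancellation in \eqref{eq:MN}.

\begin{lem}
\label{lem:cancel}
Let $\pr AB$ be a pair such that $B$ is not a translate of $A$, and let
$z\in A$, $z'\in B$, $e\ne0$. If
$\hk{A^{z\to z+e}}{B}=\hk{A}{B^{z'\to z'+e}}$, then both sides vanish.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:two}, the set of entries of $A^{z\to z+e}$ is a
translate of $A$, and similarly for $B$. Comparing sums, we see that this
translate is $A+e/n$. So $A$ has only one element outside $A+e/n$, and
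hence it is a progression with difference $|e|/n$. The same holds for $B$,
a contradiction.
\end{proof}

\begin{lem}
\label{lem:progression}
Let $\pr AB$ be a pair of size $n\ge2$ with $A=(\dots,t-e,t)$ and
$B=(\dots,c,d)$, where $d-c\ne e$. Suppose that for some $w>0$,
\[
\hk{A^{t\to t+w}}{B}=\hk{A}{B^{c\to c+w}}+\hk{A}{B^{d\to d+w}} .
\]
Then $w=e$, the tuple $A$ is a progression with difference $e$, and
$z+e\in B$ for all $z\in B\sm\{c,d\}$.
\end{lem}

\begin{proof}
For $n=2$, subtracting the hypothesis from \eqref{eq:MN} with step $w$
leaves $\hk{t-e+w,t}{c,d}=0$, so $w=e$. For $n\ge3$, differentiation with
respect to $y_{a_1+b_1}$ gives the hypothesis for the section $2..n$. By
induction $w=e$, and the same subtraction leaves only
\[
\hk{A^{a_1\to a_1+e}}{B}=\hk{A}{B^{b_1\to b_1+e}} .
\]
By Lemma~\ref{lem:cancel}, $a_1+e\in A$ and $b_1+e\in B$.
\end{proof}

Now we treat $m=2$, where $u$ and $u'$ are just positive integers.

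\begin{lem}
\label{lem:m2}
Consider a straight identity with $m=2$ whose upper half is irregular and
whose lower half is regular (which is automatic for $p=1$). Then $p=1$ and
$u=u'=e$. Moreover, $T$ is a progression with difference $e$, and
$t+e\in\{c,d\}$ if $S$ is not empty.
\end{lem}

\begin{proof}
Put $A=(V',b,S)$ and $B=(V\sm b,S,c,d)$. The set $V'$ consists of $V\sm b$
and one more element, which is smaller than $b$. So (I) gives
\[
\begin{split}
D(c',d')&:=\hk{V',S,c'}{V,S,d'}-\hk{V,S,c'}{V',S,d'}\\
&\phantom{:}=\hk{A}{V\sm b,S,c',d'}
\end{split}
\]
for $t<c'<d'$, and by antisymmetry for all $c',d'>t$. In particular,
$R_{1..q}\sim\pr AB$. By Lemma~\ref{lem:third}, $e\ne f$ and
$R_{q-1..n}\sim\gp{e,u'}{f,u+g}$. The last gaps of $A$ and $B$ are $e$ and
$f$, so these two sections fit together in only one way:
\[
R\sim\pr{A,t+u'}{B,d+u+g} .
\]
Differentiate the identity with respect to $y_{k_n-w}$, where
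$w=\min(u,u')$, using Observation~\ref{obs:basic}(c).

If $u<u'$, we get $D(c+u,d)=0$. Then $c_2=d$, contrary to irregularity.

If $u>u'$, we get $\hk{A}{B^{d\to d+w}}=\hk{A^{t\to t+w}}{B}$. Comparing
last gaps by Lemma~\ref{lem:two}, we find $\{e,f+w\}=\{e+w,f\}$, contrary to
$e\ne f$.

So $u=u'=w$, and we get $D(c+w,d)+D(c,d+w)=\hk{A^{t\to t+w}}{B}$. Now
Lemma~\ref{lem:progression} yields all assertions except $p=1$. If $p\ge2$,
let $z$ be the last entry of $V\sm b$. Then $z\le a$, so $z<z+e\le b$. But
$B$ has no entry in this range, contrary to Lemma~\ref{lem:progression}.
\end{proof}

\begin{lem}
\label{lem:p1}
Consider an irregular straight identity with $p=1$.
\begin{enumerate}
\item[(a)] $T$ is a progression with difference $e$, and $t+e\in\{c,d\}$ if
 $S$ is not empty.
\item[(b)] If the identity remains irregular when it is cut down to $m=2$,
 then $u=u'=(e,\dots,e)$.
\item[(c)] The identity is of type \textup{(I)} or \textup{(II)}.
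\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:third}, $e\ne f$, $u^+\ne u'$ and $R\sim R^1$. The
property $R\sim R^1$ persists under cutting and merging. Apply
Observation~\ref{obs:reduce} to $(u^+,u')$. The resulting identity has
$m=2$ and $R^1\not\sim R^0$, so it is irregular. Lemma~\ref{lem:m2} gives
(a), and shows that
\begin{equation}
\label{eq:end}
\text{this reduction ends with }(u^+,u')=(e+g,e).
\end{equation}
Suppose that some sequence of cuttings and mergings leads instead to a
\emph{regular} identity with $m=2$. There $R^0\sim R^1$, so $u'=u+g$. Then
$c_2<d_2$, and regularity forces $c_2=d$. So in that identity,
\begin{equation}
\label{eq:regend}
(u,u')=(f,f+g).
\end{equation}

Put $A=(b,S,U)$ and $B=(b,S,U')$. By (a), relation \eqref{eq:MN} with step
$-e$ reads
\begin{equation}
\label{eq:lower}
[P]+\sum_{j=1}^m\hk{A^{c_j\to c_j-e}}{B}
=[Q]+\sum_{j=1}^m\hk{A}{B^{d_j\to d_j-e}} .
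\end{equation}
If at most one term of the two sums is nonzero, then exactly one is, since
$[P]\ne[Q]$, and our identity is of type (II). We distinguish two cases.

\smallskip
\noindent\textbf{Case A:} The identity cut down to $m=2$ is irregular. Then
$u_1=u_1'=e$ by Lemma~\ref{lem:m2}. If $u\ne u'$, apply
Observation~\ref{obs:reduce} to $(u,u')$. We reach $m=2$ with $u\ne u'$ and
$\min(u,u')=e$. This identity is regular by Lemma~\ref{lem:m2}, so
\eqref{eq:regend} gives $e=f$, which is false. Hence $u=u'$, and the three
pairs in \eqref{eq:short} are
\[
\gp{e+g,u}{f+g,u},\qquad\gp{g,u}{e+f+g,u},\qquad\gp{f,u^+}{e,u}.
\]
Read this as a straight identity \emph{with $e$ and $f$ interchanged}. Its
third pair is then $R^0$, so it is regular by Lemma~\ref{lem:third}. This
means $U\sm c\subseteq U+e$, which proves (b).

If $S$ is empty, then \eqref{eq:short} is the given identity, and we have
just written it as a regular one. A regular identity is of type (I), with
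common set $S\cup(U\sm c)$. If $S$ is not empty, then in \eqref{eq:lower}
the terms with $j\ge2$ vanish by (b), and one term with $j=1$ vanishes by
(a). So the identity is of type (II).

\smallskip
\noindent\textbf{Case B:} The identity cut down to $m=2$ is regular. By
\eqref{eq:regend}, both $u^+$ and $u'$ begin with $f+g$. So
Observation~\ref{obs:reduce} and \eqref{eq:end} give $e=f+g$, that is,
$d-e=t$. Thus the term $j=1$ on the right of \eqref{eq:lower} vanishes.

Consider the term $j=1$ on the left. The number $c-e=t-f$ lies strictly
between $t-e$ and $t$, so one transposition sorts $A^{c\to c-e}$. The
sorted tuple has the gap vector $(e,\dots,e,g,f,u^+)$, or $(f,u^+)$ if $S$
is empty. In both cases this is $(\sigma,u^+)$. The gap vector of $B$ is
$(e,\dots,e,u')=(\tau,u')$. So this term equals $-[R^1]=-[R]$, and
\eqref{eq:lower} reduces to
\[
\sum_{j=2}^m\hk{A^{c_j\to c_j-e}}{B}=\sum_{j=2}^m\hk{A}{B^{d_j\to d_j-e}} .
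\]
The same computation applies to every identity obtained by cutting. We
claim that $c_j-e\in A$ and $d_j-e\in B$ for all $j\ge2$. By induction on
$m$ this holds for $j<m$. Then only the terms $j=m$ are left, and they
vanish by Lemma~\ref{lem:cancel}. So the identity is of type (II).
\end{proof}

\begin{lem}
\label{lem:straight}
Every straight identity is of type \textup{(I)} or \textup{(II)}.
\end{lem}

\begin{proof}
If both halves are regular, then $P$ and $Q$ are the first two terms of (I)
with the common set $(V\sm b)\cup S\cup(U\sm c)$, so $R$ is the third. By
reflection, we may therefore assume that the upper half is irregular. By
Lemma~\ref{lem:p1}(c), we may assume $p\ge2$.

Reduce to $m=2$ by Observation~\ref{obs:reduce} for $(u^+,u')$, which keeps
the upper half irregular, and then cut at the lower end down to $p=2$. By
Lemma~\ref{lem:m2}, the lower half of the result is irregular. So the lower
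half of the given identity is irregular too, and parts (a) and (b) of
Lemma~\ref{lem:p1} apply to its reflection. They say that $(S,c,d)$ is a
progression, necessarily with difference $f$, that $v=v'=(f,\dots,f)$, and
that $(\min S)-f\in\{a,b\}$ if $S$ is not empty.

Suppose that $S$ is not empty. Since $T$ is a progression with difference
$e$, the last condition gives $f\in\{e,2e\}$. Likewise, $t+e\in\{c,d\}$
gives $e\in\{f,2f\}$. This contradicts $e\ne f$, so $S$ is empty.

As the lower half is irregular, the same argument applies to the reflected
identity and gives $u=u'=(e,\dots,e)$. Since $u=u'$ and $v=v'$, the pairs
in \eqref{eq:straight} do not change if we interchange the values of the
parameters $e$ and $f$. After this interchange, the gaps of $U,U'$ equal
$d-c$ and the gaps of $V,V'$ equal $b-a$. So both halves are regular, and
the identity is of type (I).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: crossed identities}
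\label{crossed}

Let $\omega(P)$ be the weight of the antidiagonal monomial of $P$. All
antidiagonal monomials of a given size have the same coefficient. So the
terms of smallest weight in $[P]=[Q]+[R]$ show the following:

\begin{obs}
\label{obs:anti}
If $[P]=[Q]+[R]$, then one of $Q,R$ has the same antidiagonal monomial as
$P$, and the other one has a larger value of $\omega$.
\end{obs}

We compute $\omega$ for size $4$. If the antidiagonal indices
$a_i+b_{5-i}$ have the sum $K$ and the successive differences
$\xi,\eta,\zeta$, then
\[
4\omega=K^2+(\xi+2\eta+\zeta)^2+2\xi^2+2\zeta^2 .
\]
Let $P,Q$ be given by \eqref{eq:crossed} with arbitrary positive integers
$u,u',v,v'$, and put
\[
R'=\gp{v+g,e,u+g}{v',f,u'},\quad \xi=v-u',\quad\zeta=u-v',\quad
\delta=\xi+\zeta .
\]
The successive differences for $P$, $Q$ and $R'$ are $(\xi,e-f,\zeta)$,
$(\xi,-e-f,\zeta)$ and $(\xi+g,e-f,\zeta+g)$. Therefore
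\begin{equation}
\label{eq:omega}
\omega(Q)-\omega(P)=2e(2f-\delta),\quad
\omega(R')-\omega(P)=2g(\delta-f+e+g).
\end{equation}
By Observation~\ref{obs:anti},
\begin{equation}
\label{eq:excluded}
[P]\ne[Q]+[R']\qquad\text{if } f\le\delta<2f .
\end{equation}

\begin{lem}
\label{lem:four}
A crossed identity of size $4$ has $u'=v'=h$ and $u=v=f+h$ for some $h>0$,
and $R\sim R'$. It is of type \textup{(III)}.
\end{lem}

\begin{proof}
Since $u\ne u'$ and $v\ne v'$, both halves are regular by
Lemma~\ref{lem:m2}. Thus $u\in\{f,f+u'\}$ and $v\in\{f,f+v'\}$. By
Lemma~\ref{lem:third},
\[
R_{2..4}\sim\gp{e,u+g}{f,u'},\qquad R_{1..3}\sim\gp{v+g,e}{v',f}.
\]
So either $R\sim R'$, or $e=f$ and $R\sim R'':=\gp{v+g,e,u'}{v',e,u+g}$. We
first exclude $u=f$.

Suppose $u=f<u'$. The variable $y_{k_4-f}$ does not occur in $[R]$.
Differentiating with respect to it, we get
\[
\gp{v,e+f+g}{v',f+g}\sim\gp{v,f+g}{v',e+f+g},
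\]
which contradicts $v\ne v'$.

Suppose $u=f>u'$. Differentiating with respect to $y_{k_4-u'}$, we get an
identity of size $3$ whose first two pairs are
\[
\gp{v,e+g}{v',f+u'+g}\quad\text{and}\quad\gp{v,g}{v',e+f+u'+g}.
\]
Its reflection is straight, with $p=1$, $m=2$, and with $f+u'$ in place of
$f$. It is regular by Lemma~\ref{lem:m2}, so $v\in\{f+u',f+u'+v'\}$.
Together with $v\in\{f,f+v'\}$, this gives $v'=u'$ and $v=f+u'$. By
Lemma~\ref{lem:third}, the third pair of the identity of size $3$ is
$\gp{v+g,e}{v',f+u'}$. From $R''$ we would have obtained
$\gp{v+g,e+u'}{v',e}$, which is not equivalent to it because $v+g>v'$. So
$R\sim R'$. But now $\delta=2f-u'$, contrary to \eqref{eq:excluded}.

Hence $u=f+u'$, and by reflection $v=f+v'$. So $\delta=2f$, and
$\omega(Q)=\omega(P)$ by \eqref{eq:omega}. By Observation~\ref{obs:anti},
$P$ and $Q$ have the same multiset of antidiagonal indices. After
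subtracting their mean and doubling, these indices become
$-e\pm\xi$, $e\pm\zeta$ for $P$, and $e\pm\xi$, $-e\pm\zeta$ for $Q$. The
sums of their cubes are $6e(\zeta^2-\xi^2)$ and $6e(\xi^2-\zeta^2)$. As
$\xi+\zeta>0$, we conclude that $\xi=\zeta$, that is, $u'=v'=:h$.

Now $P$, $Q$ and $R'$ are the three terms of (III) for the parameters
\[
h<h+f<h+f+g<h+f+g+e .
\]
So $R\sim R'$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{lem}
\label{lem:five}
There is no crossed identity of size $n\ge5$.
\end{lem}

\begin{proof}
By reflection, and by Observation~\ref{obs:reduce} applied at both ends, we
may assume $p=2$ and $m=3$.

Suppose $u_2\ne u_2'$. Cutting and merging give two identities of size $4$
and of the form \eqref{eq:crossed}, with different values of $u-u'$. By
Lemma~\ref{lem:four}, each of these values is $0$ or $f$, so both $0$ and
$f$ occur. Lemma~\ref{lem:four} for the identity with $u-u'=f$ shows that
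$v-v'=f$, and that $\rho=(v+g,e)$ and $\rho'=(v',f)$ in \eqref{eq:rho}. The
identity with $u=u'$ has the same $v,v',\rho,\rho'$. So it reads
$[P]=[Q]+[R']$ with $\delta=f$, contrary to \eqref{eq:excluded}.

Suppose $u_2=u_2'=j$. Then cutting gives a crossed identity, and by
Lemma~\ref{lem:four},
\begin{align*}
P&\sim\gp{f+h,\,e+g,\,f+h,\,j}{h,\,f+g,\,h,\,j},\\
Q&\sim\gp{f+h,\,g,\,f+h,\,j}{h,\,e+f+g,\,h,\,j}.
\end{align*}
After a shift, all four tuples start with $0$. Then both antidiagonals
contain the indices
\[
2f+g+3h,\qquad e+2f+2g+2h,\qquad e+2f+g+3h .
\]
With $z=f+g+2h+j$, the two remaining indices are $z$ and $z+e+f$ for $P$,
and $z+e$ and $z+f$ for $Q$. Thus $\omega(Q)=\omega(P)-2ef$, contrary to
Observation~\ref{obs:anti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identities (I)--(III) were verified in Section~\ref{background}.
Conversely, by Observation~\ref{obs:hankel} and Lemma~\ref{lem:normal}, a
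three-term identity is a multiple of a straight or a crossed one. A
straight identity is of type (I) or (II) by Lemma~\ref{lem:straight}. A
crossed identity has $p,m\ge2$ and hence size at least $4$, so it is of type
(III) by Lemmas~\ref{lem:four} and~\ref{lem:five}.
\end{proof}

\section{Infinitely many variables}
\label{stable}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Note that $\la(X)=\la(\{0\}\cup(X+1))$. So in \eqref{eq:four} and
\eqref{eq:three} we can make $S$ as large as we please without changing the
partitions. Then \eqref{eq:four} is (I), and \eqref{eq:three} is (I) with
$a=-1$, multiplied by $x_1\cdots x_N$. Hence both hold for all large $N$.
Identity \eqref{eq:pieri} is Pieri's rule.

Conversely, restrict a given relation to $N$ variables, where $N$ exceeds
the degrees of the three products by at least $5$. The products remain
distinct, so we obtain an identity of type (I) or (II). By
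Lemma~\ref{lem:two}, each of its six sets $X$ is a translate of
$\{\la_i+N-i:1\leq i\leq N\}$ for the corresponding partition $\la$. As
$\la_{N-1}=\la_N=0$, the first gap of $X$ is $1$, and
$\la=\la(X-\min X)$.

In type (I), we may assume $\min S=0$. If $a>0$, we obtain \eqref{eq:four}.
If $a<0$, then $a+1\in S\cup\{c\}$ and $c\geq a+2$. So $a=-1$ and $b>0$, and
we obtain \eqref{eq:three}.

In type (II), the first gap of $A$ gives $e=\pm1$, and the first gap of
$A^{a\to a+e}$ excludes $e=-1$. So $A$ is an interval and $B$ is a union of
two intervals, and we obtain \eqref{eq:pieri}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
The three products are distinct, since each has leading coefficient $1$.
So $s_\la^2$ is the left side of an identity in
Corollary~\ref{cor:stable}, and by Lemma~\ref{lem:two} both partitions on
that side equal $\la$. In \eqref{eq:four} this is impossible, because they
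have different sizes. In \eqref{eq:pieri} it means $c=r=1$, and we get
\eqref{eq:kirillov}.

In \eqref{eq:three} it means that $Sbd=\{0\}\cup(X+1)$ for $X=Sc$. Then $c$
is the only positive element of $X$ whose predecessor is not in $X$. Hence
\[
X=\{0,\dots,b-1\}\cup\{c,\dots,d-1\},
\]
and \eqref{eq:three} is Kirillov's identity for the rectangle with $d-c$
rows of length $c-b$.
\end{proof}

\end{document}
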